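\documentclass[leqno, a4paper, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\Am{{\rm Am}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Br{{\rm Br}}
\newcommand\Gal{{\rm Gal}}
\newcommand\NS{{\rm NS}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Proj{{\rm Proj}}
\newcommand\Tr{{\rm Tr}}
\newcommand\vol{{\rm vol}}

\title{On birational isotriviality of algebraic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

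\begin{document}
\maketitle

\begin{abstract}
We consider two questions of Bogomolov, B\"ohning and Graf von Bothmer on
families of mutually birational varieties. The first asks whether such a
family can be birationally trivialized at every point of the base. We
answer it in the negative, for every ruled variety which is not
rationally connected. The second asks whether their generic
isotriviality theorem holds over fields such as $\bar{\bQ}$. We prove
this in characteristic $0$ when the maximal rationally connected
fibration has relative dimension at most $2$.
\end{abstract}

\section{Introduction}
\label{sec:int}

By a theorem of Fischer and Grauert \cite{FG}, a family of mutually
isomorphic compact complex manifolds is locally trivial. Bogomolov,
B\"ohning and Graf von Bothmer obtained a birational analogue. Let
$f : X \to B$ be a flat projective morphism of varieties over an
algebraically closed field $k$. Call $f$ a \emph{family of type $V$} if
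its closed fibers are integral and birational to a fixed smooth
projective variety $V$. Call $f$ \emph{birationally isotrivial} if its
geometric generic fiber is birational to the base change of $V$. When
$k$ is uncountable, every family of type $V$ is birationally isotrivial
\cite[Thm.~1.1]{BBB}.

That article ends with two questions. The first one
\cite[Question~4.1]{BBB} asks whether the trivialization can be made to
work at any prescribed point of $B$, as in the theorem of Fischer and
Grauert. The second one \cite[Question~4.2]{BBB} asks whether the result
holds over every algebraically closed field, and especially over
$\bar{\bQ}$. The difficulty there is that countably many proper
subvarieties may contain all the points of $B(k)$. Birational types do
jump on dense subsets: Hassett, Pirutka and Tschinkel \cite{HPT} found
a family with a dense set of rational fibers and irrational very general
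fiber.

We settle the first question, and answer the second one for a class of
varieties which includes all threefolds that are not rationally
connected. Throughout, $k$ is algebraically closed of characteristic $0$.

Suppose that $B$ is a smooth curve. We say that $f$ is
\emph{birationally trivial at $b \in B(k)$} if there exist a nonconstant
morphism of smooth pointed curves $(B',b') \to (B,b)$ and a birational
map $X \times_B B' \dashrightarrow V \times B'$ over $B'$ which is an
isomorphism at the generic point of the fiber over $b'$. (Any such
birational map is defined at that point, as $V$ is proper. The issue is
whether it contracts the fiber.)

\begin{theorem}\label{thm:local}
Let $V$ be a smooth projective variety which is not rationally
connected. The following are equivalent:

\smallskip\noindent
{\rm (i)} Every birationally isotrivial family of type $V$ over a smooth
curve is birationally trivial at every point.

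\smallskip\noindent
{\rm (ii)} $V$ is not ruled.
\end{theorem}

Denote by $r(V)$ the dimension of the general fiber of the maximal
rationally connected (MRC) fibration of $V$. Its base is not uniruled by
\cite{GHS}; thus $r(V) = 0$ if and only if $V$ is not uniruled.

\begin{theorem}\label{thm:generic}
Let $f : X \to B$ be a family of type $V$ over any algebraically closed
field of characteristic $0$.

\smallskip\noindent
{\rm (i)} The base of the MRC fibration of the geometric generic fiber
is birational to a variety defined over $k$.

\smallskip\noindent
{\rm (ii)} If $r(V) \leq 2$, then $f$ is birationally isotrivial.
\end{theorem}

For instance, if $k = \bar{\bQ}$ and $r(V) \leq 2$, then the fibers over
the complex points of a dense open subset of $B$ are all birational to
$V_{\bC}$. This is the second form of \cite[Question~4.2]{BBB}.

These statements have two limitations. We do not answer the second
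question when $r(V) \geq 3$. Also, our counterexamples to the first
question have a singular special fiber, which the question allows; we do
not know the answer for smooth families.

The implication (ii)$\Rightarrow$(i) of Theorem \ref{thm:local} is the
classical argument of Matsusaka and Mumford \cite{MM}; the new part is
the converse. It may be compared with the theorem of Kontsevich and
Tschinkel \cite{KT}, which concerns the specialization of birational
types rather than of trivializations. Biregular versions of generic
isotriviality are studied in \cite{KR, Kaliman, Poczobut}. For varieties
with good minimal models one has Kawamata's theory of variation
\cite{Kawamata}, and the recent work of Serebrennikov \cite{S1, S2} on
isotriviality; we claim no novelty in that case. The main point of
Theorem \ref{thm:generic} is the uniruled case. Its proof does not use
abundance.

The article is organized as follows. Section \ref{sec:prel} collects
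facts on specialization, on negative parts of divisors and on Brauer
classes. The main input there is Andr\'e's theorem on Picard numbers in
families.

In Section \ref{sec:descent}, we prove a descent result for a
non-uniruled variety equipped with a set of divisorial valuations and
some rational functions (Theorem \ref{thm:descent}). The idea is that a
birational contraction of a fixed variety is determined by a class in
its N\'eron--Severi group, which is finitely generated. So all these
contractions are defined over a single finitely generated field, and
this is incompatible with nontrivial moduli.

Section \ref{sec:appl} applies this to the base of the MRC fibration,
equipped with the ramification and the moduli of the generic fiber. This
proves Theorem \ref{thm:generic}. Section \ref{sec:local}, which can be
read independently, contains the proof of Theorem \ref{thm:local}.

\medskip\noindent
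{\bf Notation and conventions.}
Varieties are integral. A variety is ruled if it is birational to a
product $Y \times \bP^1$. We identify prime divisors on normal varieties
with the associated valuations. Numerical equivalence is denoted by
$\equiv$.

Let $\Omega$ be an algebraic closure of $k(B)$. Any finite collection of
objects of finite type over $\Omega$ spreads out over a smooth affine
variety which is generically finite over $B$. We freely replace $B$ with
such a variety, and denote by a subscript $b$ the specialization at
$b \in B(k)$. Thus, a property of general specializations may be assumed
for all $b$. An object over $\Omega$ is \emph{constant} if it is
isomorphic to the base change of an object over $k$. By specialization,
a family of type $V$ is birationally isotrivial as soon as the function
field of its geometric generic fiber is constant.

\section{Preliminary results}
\label{sec:prel}

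\subsection{Specialization}

Let $Y$ be a smooth projective variety over $\Omega$, spread out to a
smooth projective family over $B$. The specialization map
$\NS(Y) \to \NS(Y_b)$ is injective, with torsion-free cokernel
\cite[Prop.~3.6]{MP}. We say that $b$ is \emph{NS-generic} if this map
is bijective. By a theorem of Andr\'e \cite{Andre} (see also
\cite[Thm.~1.1]{MP}), every dense open subset of $B$ contains an
NS-generic $k$-point.

\begin{lemma}\label{lem:points}
Let $k_0$ be a proper subfield of $k$, and $h \in \cO(B)$ a nonconstant
function. Then $h(b) \notin k_0$ for some NS-generic point $b$.
\end{lemma}

\begin{proof}
Choose $c \in k \setminus k_0$. The subset of $B \times B$ defined by
$h(b') = h(b) + c$ has an irreducible component which dominates both
factors. Apply Andr\'e's theorem to the family $Y_b \times Y_{b'}$ over
that component. The Picard number of this product is the sum of those
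of the factors and of the rank of
${\rm Hom}({\rm Alb}(Y_b), \Pic^0(Y_{b'}))$. None of the three terms
decreases under specialization. Hence we obtain a pair $(b,b')$ of
NS-generic points. As $h(b') - h(b) = c$, one of them has the required
property.
\end{proof}

A finite extension of function fields over $\Omega$ which is ramified
along a prime divisor remains so under general specialization. The same
holds for a Brauer class: its residue defines a nontrivial connected
cyclic cover of the divisor, whose general specialization is connected.

\begin{lemma}\label{lem:nonzero}
Let $L$ be a function field over $\Omega$, and $\beta \in \Br(L)$ a
nonzero class. Then $\beta_b \neq 0$ for a dense set of points
$b \in B(k)$.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth projective model of $L$. By the above remark and
purity, we may assume that $\beta \in \Br(Y)$. Lift $\beta$ to a class
in $H^2(Y,\mu_n)$ for some $n$. By the Kummer sequence, this class is
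not in the image of $\NS(Y)$. If $b$ is NS-generic, then its
specialization is not in the image of $\NS(Y_b)$, by smooth and proper
base change. Since $\Br(Y_b)$ injects into $\Br(L_b)$, we get
$\beta_b \neq 0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $U_0$ be a smooth $k$-variety, $U := (U_0)_{\Omega}$ and
$F := \Omega(U)$. Let $L/F$ be a finite extension, unramified at all
prime divisors of $U$. Then $L/F$ comes from an extension of $k(U_0)$.
Moreover, every class in $\Br(L)$ which is unramified above these
divisors comes from that extension.
\end{lemma}

\begin{proof}
By purity, $L$ is the function field of a finite \'etale cover
$U' \to U$, and the class lies in $\Br(U')$. In characteristic $0$,
finite \'etale covers and the groups $H^2(-,\mu_n)$ are invariant under
extension of algebraically closed ground fields. We conclude by the
Kummer sequence.
\end{proof}

\subsection{Negative parts and volumes}
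\label{subsec:neg}

Let $Y$ be a smooth projective variety of dimension $n$ over an
algebraically closed field of characteristic $0$. A pseudo-effective
divisor $D$ has a decomposition $D = P_{\sigma}(D) + N_{\sigma}(D)$,
where $N_{\sigma}(D) = \sum_E \sigma_E(D) E$ is a finite sum. We use the
following properties from \cite[Chap.~III]{Nakayama}.

For $H$ ample, $\sigma_E(D + \varepsilon H) \leq \sigma_E(D)$, and the
left-hand side tends to $\sigma_E(D)$ as $\varepsilon \to 0^+$. If $D$
is big, then $\vol(D - N) = \vol(D)$ whenever
$0 \leq N \leq N_{\sigma}(D)$. If $\pi : Y' \to Y$ is a birational
morphism of smooth projective varieties and $G$ is effective and
$\pi$-exceptional, then
\begin{equation}\label{eqn:sigma}
N_{\sigma}(\pi^* D + G) = N_{\sigma}(\pi^* D) + G, \qquad
\pi_* N_{\sigma}(\pi^* D) = N_{\sigma}(D).
\end{equation}

We also need four deeper results.

\smallskip\noindent
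(V1) If $Y$ is not uniruled, then $K_Y$ is pseudo-effective \cite{BDPP}.

\smallskip\noindent
(V2) If $H$ is an ample $\bQ$-divisor and $K_Y + H$ is big, then it has
an ample model $\varphi : Y \dashrightarrow Z$ \cite{BCHM}. The map
$\varphi$ is a birational contraction, i.e., $\varphi^{-1}$ contracts no
divisor, and it contracts the components of $N_{\sigma}(K_Y + H)$. The
projective variety $Z$ underlies a klt pair, and hence has rational
singularities.

\smallskip\noindent
(V3) In a smooth projective family with a relatively ample
$\bQ$-divisor $H$, the volume of $K + H$ is the same on all geometric
fibers. This is \cite[Thm.~1.8]{HMX}, applied locally on the base to a
general boundary which is $\bQ$-linearly equivalent to $H$.

\smallskip\noindent
(V4) If $D_1$, $D_2$ are big and
$\vol(D_1 + D_2)^{1/n} = \vol(D_1)^{1/n} + \vol(D_2)^{1/n}$, then
$P_{\sigma}(D_1)$ and $P_{\sigma}(D_2)$ are numerically proportional
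\cite{LX}.

\subsection{The Amitsur group}

Let $S$ be a smooth projective geometrically integral variety over a
field $E$ of characteristic $0$, and $\bar{S} := S_{\bar{E}}$. There is
a homomorphism
\[ \delta : \Pic(\bar{S})^{\Gal(\bar{E}/E)} \longrightarrow \Br(E) \]
with kernel $\Pic(S)$, compatible with field extensions. Its image
$\Am(S)$ is the kernel of $\Br(E) \to \Br(E(S))$, and hence is a
birational invariant. It vanishes if $S(E) \neq \emptyset$. Up to sign,
$\delta(D)$ is the class of the Severi--Brauer variety $|D|$ when this
system is nonempty; thus $h^0(D)\,\delta(D) = 0$. For a product of
Severi--Brauer varieties, $\Am(S)$ is generated by their classes.

\section{Descent for non-uniruled varieties}
\label{sec:descent}

\subsection{The descent theorem}

Let $F_0$ be a function field over $k$. A set $\cD_0$ of divisorial
valuations of $F_0$ is \emph{finitely defined} if $F_0$ has a model over
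a finitely generated subfield $k_0 \subset k$, such that $\cD_0$ is
stable under the resulting action of $\Aut(k/k_0)$. The set $\cD_0$ may
be infinite. An example is the set of valuations at which a given finite
extension, or Brauer class, is ramified.

\begin{theorem}\label{thm:descent}
Let $Y$ be a smooth projective non-uniruled variety over $\Omega$ with
function field $F$, let $D$ be a reduced divisor on $Y$, and
$g \in F^m$. Let $F_0$ be a function field over $k$, with a finitely
defined set $\cD_0$ of divisorial valuations, and $g_0 \in F_0^m$.
Assume that for every $b \in B(k)$ there is a $k$-isomorphism
$F_b \cong F_0$ under which $g_b = g_0$, and the components of $D_b$ are
exactly the prime divisors of $Y_b$ lying in $\cD_0$.

Then there exist a smooth $k$-variety $U_0$ and an $\Omega$-isomorphism
$F \cong \Omega(U)$, where $U = (U_0)_{\Omega}$, such that
$g \in k(U_0)^m$ and every prime divisor of $U$ is a prime divisor of
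$Y$ not contained in $D$.
\end{theorem}

This is clear if $\dim(Y) = 0$, so we assume that
$n := \dim(Y) \geq 1$. Fix a smooth projective model $Y_0$ of $F_0$, and
for each $b$ a birational map $Y_b \dashrightarrow Y_0$ as in the
assumption.

Choose an ample divisor $H$ on $Y$. In view of (V1), we may fix a
rational number $\varepsilon > 0$ such that
$N_{\sigma}(K_Y + \varepsilon H)$ and $N_{\sigma}(K_Y)$ have the same
components $N_1, \ldots, N_l$. Let $\varphi : Y \dashrightarrow Z$ be
the ample model of $K_Y + \varepsilon H$, and $A$ an ample line bundle
on $Z$.

We spread out all these objects, as well as line bundles generating
$\NS(Y)$. We may assume that each $Z_b$ is normal with rational
singularities, and that $\varphi_b$ is a birational contraction which
contracts the $(N_i)_b$. We may also assume that
$(\varphi_* D)_b = (\varphi_b)_* D_b$.

\subsection{Exceptional divisors at NS-generic points}

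The number $\varepsilon$ was chosen on the generic fiber. The next lemma
shows that it is small enough for all NS-generic fibers at once.

\begin{lemma}\label{lem:contract}
If $b$ is NS-generic, then the induced map
$\psi : Y_0 \dashrightarrow Z_b$ is a birational contraction.
\end{lemma}

\begin{proof}
Let $E$ be a prime divisor of $Y_b$ which is exceptional over $Y_0$. We
must show that $\varphi_b$ contracts $E$. Since $Y_0$ is smooth, $E$ has
positive discrepancy over it. Applying (\ref{eqn:sigma}) to both maps
from a common resolution of $Y_0$ and $Y_b$, we obtain
$\sigma_E(K_{Y_b}) > 0$. Hence there are rational numbers
$\eta, s_0 > 0$ such that
\[ \sigma_E(K_{Y_b} + \eta H_b) \geq s_0
\quad \text{and} \quad \eta H_b - s_0 E \text{ is ample.} \]

Since $b$ is NS-generic, the class of $E$ is the specialization of some
$e \in \NS(Y)$. For rational $s \in [0,s_0]$, put
$G_s := K_Y + \eta H - s e$. The class $\eta H - se$ is relatively ample
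over a neighborhood of $b$. So $G_s$ is big, and (V3) gives
\[ \vol(G_s) = \vol(K_{Y_b} + \eta H_b - sE) = \vol(K_{Y_b} + \eta H_b). \]
As $G_0 + G_{s_0} = 2 G_{s_0/2}$, it follows from (V4) that
$P_{\sigma}(G_0)$ and $P_{\sigma}(G_{s_0})$ are proportional. They have
the same volume, and hence are numerically equivalent. Therefore
\[ s_0 e \equiv N_{\sigma}(G_0) - N_{\sigma}(G_{s_0}). \]
Both negative parts are bounded by $N_{\sigma}(K_Y)$. Thus $E$ is
numerically a linear combination of the $(N_i)_b$.

Let $p : W \to Y_b$ and $q : W \to Z_b$ resolve $\varphi_b$. Every
$p$-exceptional divisor is $q$-exceptional. So
$((\varphi_b)_* G) \cdot A_b^{n-1} = p^*G \cdot (q^*A_b)^{n-1}$ for every
divisor $G$ on $Y_b$, and this number depends only on the numerical
class of $G$. It vanishes for the $(N_i)_b$, and hence for $E$. This
means that $E$ is contracted.
\end{proof}

\subsection{Proof of the descent theorem}

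Choose a finitely generated subfield $k_0 \subset k$ over which the
following are defined: $B$ and the above families, $Y_0$, $g_0$, and
divisors generating $\NS(Y_0)$. We may assume that $\cD_0$ is stable
under $\Aut(k/k_0)$. For $b \in B(k)$, consider the quadruple
\[ Q_b := (Z_b, \; [A_b], \; (\varphi_* D)_b, \; g_b), \]
where $[A_b]$ denotes the numerical class.

\begin{lemma}\label{lem:field}
If $b$ is NS-generic, then $Q_b$ is isomorphic to the base change of a
quadruple defined over $k_0$.
\end{lemma}

\begin{proof}
Let $p : W \to Y_0$ and $q : W \to Z_b$ resolve $\psi$, and put
$\psi^* := p_* q^*$. As $Z_b$ has rational singularities, $\psi^*$
identifies $\Pic^0(Z_b)$ with $\Pic^0(Y_0)$. So there is an ample line
bundle $A' \equiv A_b$ such that $\psi^* A'$ is linearly equivalent to a
divisor $G$ defined over $k_0$. By Lemma \ref{lem:contract}, we have
$H^0(Y_0, jG) = H^0(Z_b, A'^{\otimes j})$ for all $j \geq 0$. Thus
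\[ Z_b \cong \Proj \bigoplus_{j \geq 0} H^0(Y_0, jG). \]
This defines $Z_b$, $[A_b]$ and $\psi$ over $k_0$. Then $g_b = g_0$ is
defined over $k_0$ too. Finally, $(\varphi_*D)_b$ is the sum of the
prime divisors of $Z_b$ lying in $\cD_0$. It is stable under
$\Aut(k/k_0)$, and hence is defined over $k_0$.
\end{proof}

\noindent
{\sc Proof of Theorem \ref{thm:descent}.}
Write $b \sim b'$ if $Q_b \cong Q_{b'}$. The graphs of such isomorphisms
have a fixed Hilbert polynomial with respect to $A_b \boxtimes A_{b'}$.
So they form a constructible subset $I$ of a Hilbert scheme of finite
type over $B \times B$. In particular, $\sim$ is a constructible
equivalence relation, defined over $k_0$.

By elimination of imaginaries for algebraically closed fields (see
\cite[Sec.~3.2]{Marker}), the classes of $\sim$ are the fibers of a map
$h : B(k) \to k^N$ whose graph is constructible and defined over $k_0$.
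As the characteristic is $0$, we may shrink $B$ so that $h$ is a
morphism.

Let $b$ be NS-generic and $\tau \in \Aut(k/k_0)$. By Lemma
\ref{lem:field}, $Q_b$ is isomorphic to its conjugate $Q_{\tau(b)}$.
Hence $h(b) = h(\tau(b)) = \tau(h(b))$. The fixed field of
$\Aut(k/k_0)$ is $k_0$, so $h(b) \in k_0^N$. By Lemma \ref{lem:points},
$h$ is constant.

Fix $b_1 \in B(k)$. The part of $I$ above $\{ b_1 \} \times B$ dominates
$B$, and hence has an $\Omega$-point above the generic point. In other
words, $(Z, \varphi_* D, g)$ is isomorphic to the base change of its
specialization at $b_1$. We take for $U_0$ the smooth locus of
$Z_{b_1} \setminus (\varphi_* D)_{b_1}$. The assertion on prime divisors
holds because $\varphi$ is a birational contraction. \qed

\section{Applications to uniruled varieties}
\label{sec:appl}

\subsection{A reduction, and the case of conic bundles}
\label{subsec:red}

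Let $f$ be a family of type $V$. Let $Y$ be a smooth projective model of
the base of the MRC fibration of the geometric generic fiber. Put
$F := \Omega(Y)$, and let $S$ be a smooth projective model over $F$ of
the generic fiber of that fibration.

Uniruledness and rational connectedness are invariant under smooth
deformation \cite[Chap.~IV]{Kollar}. So we may assume that
$X_b \dashrightarrow Y_b$ is the MRC fibration for all $b$. In
particular, $\dim(S) = r(V)$. Fix $b_0 \in B(k)$. Since the MRC
fibration is birationally canonical, for each $b$ there is an
isomorphism
\begin{equation}\label{eqn:iso}
F_b \cong F_{b_0} \quad
\text{under which $S_b$ and $S_{b_0}$ are birational.}
\end{equation}
Theorem \ref{thm:descent} with $D = 0$ and $m = 0$ shows that $F$ is
constant. This proves Theorem \ref{thm:generic} (i). It also proves (ii)
whenever $S$ is rational over $F$.

In each remaining case, we will attach to $S$ a set $\cD(S)$ of
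divisorial valuations of $F$, and possibly a tuple $g(S)$ of elements of
$F$. These will be birational invariants among the varieties of the kind
considered. The set $\cD(S)$ will be given by poles of functions and by
ramification of covers and of Brauer classes. So it contains only
finitely many prime divisors of $Y$, and their sum commutes with general
specialization. Moreover, $\cD(S_{b_0})$ is finitely defined, being
canonically attached to $S_{b_0}$. In view of (\ref{eqn:iso}), Theorem
\ref{thm:descent} then yields:

\medskip\noindent
$(*)$ \emph{We have $F = \Omega(U)$ with $U = (U_0)_{\Omega}$ smooth,
the entries of $g(S)$ lie in $k(U_0)$, and no prime divisor of $U$ lies
in $\cD(S)$.}

\medskip
Given $(*)$, a general specialization of $S$ is a variety over $k(U_0)$.
We denote by $S^c$ its base change to $F$. It suffices to show that $S$
is birational to $S^c$. Any extension of $F$ or Brauer class attached to
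$S$, to which Lemma \ref{lem:rigid} applies, is isomorphic to the
corresponding object for $S^c$.

\begin{proposition}\label{prop:sb}
If $S$ is birational to a product of Severi--Brauer varieties, then $f$
is birationally isotrivial. In particular, this holds if $r(V) = 1$.
\end{proposition}

\begin{proof}
We may assume that $S$ is such a product. Let $\cD(S)$ be the set of
valuations at which some element of $\Am(S)$ is ramified. By $(*)$ and
Lemma \ref{lem:rigid}, the factors of $S$ and $S^c$ have the same Brauer
classes. They also have the same dimensions, so $S \cong S^c$.
\end{proof}

From now on, $r(V) = 2$. Then $S$ is geometrically rational, and we
choose it minimal. By \cite{Isk79}, there are two possibilities. Either
$S$ is a del Pezzo surface of Picard number $1$, and $K_S^2 \neq 7$. Or
$S$ is a conic bundle of Picard number $2$ over a conic, and
$K_S^2 \notin \{ 3,5,6,7 \}$. We may assume that each $S_b$ is of the
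same kind, with the same Galois action on its geometric Picard group.

\subsection{Surfaces of degree at least five}

A del Pezzo surface of degree $9$ is a Severi--Brauer surface. A conic
bundle with $K_S^2 = 8$ is birational to a product of two conics: either
$\bar{S} \cong \bP^1 \times \bP^1$, or the negative section is defined
over $F$. These cases are covered by Proposition \ref{prop:sb}. A del
Pezzo surface of degree $5$ is rational by the theorem of Enriques and
Swinnerton-Dyer. There remain the del Pezzo surfaces of Picard number
$1$ and degree $8$ or $6$. Their birational invariants are known (see
\cite{AB}); we include short proofs of what we need.

\begin{proposition}\label{prop:eight}
If $S$ is a del Pezzo surface of degree $8$ and Picard number $1$, then
$f$ is birationally isotrivial.
\end{proposition}

\begin{proof}
The surface $S$ is the Weil restriction of a conic over a quadratic
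field extension $L/F$. Let $\beta \in \Br(L)$ be the class of that conic.
If $\beta = 0$, then $S$ is rational, so assume that $\beta \neq 0$. By
Lemma \ref{lem:nonzero}, some $S_b$ has no rational point. By
(\ref{eqn:iso}) and the Lang--Nishimura lemma, none of them has one.
Thus $\beta_b \neq 0$ for all $b$.

We check that $L$ is a birational invariant of such surfaces with
$\beta \neq 0$. Let $S'$ be another one, birational to $S$, with data
$(L',\beta')$. The group $\Am(S)$ is generated by
$\theta := \delta(-K_S/2)$, which has order at most $2$. Hence
$\theta = \theta'$. If $L' \not\cong L$, then $S_{L'}$ has Picard number
$1$, so $\theta_{L'}$ generates $\Am(S_{L'}) = \Am(S'_{L'})$. This group
contains $\beta'$ and its conjugate $\beta''$, both nonzero. So
$\beta' = \beta'' = \theta_{L'}$. But $\theta'_{L'} = \beta' + \beta''$,
a contradiction.

Let $\cD(S)$ consist of the valuations which ramify in $L$, or above
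which some element of $\Am(S_L)$ is ramified. By $(*)$ and Lemma
\ref{lem:rigid}, $S$ and $S^c$ have the same pair $(L,\beta)$. Hence
they are isomorphic.
\end{proof}

Now let $S$ have degree $6$ and Picard number $1$. Let $h_1, h_2$ be the
classes of the two birational morphisms $\bar{S} \to \bP^2$, and
$f_1, f_2, f_3$ those of the three conic fibrations. Then
$h_1, f_1, f_2, f_3$ form a basis of $\Pic(\bar{S})$, the six lines have
classes $h_i - f_j$, and
\[ h_1 + h_2 = f_1 + f_2 + f_3 = -K_S. \]
The Galois group permutes the $h_i$ transitively, and likewise the $f_j$.
Let $L$ be the quadratic field of definition of $h_1$, and $M$ the cubic
field of definition of $f_1$. Put
\[ \beta := \delta(h_1) \in \Br(L)[3], \qquad
\gamma := \delta(f_1) \in \Br(M)[2]. \]

The complement of the six lines is a torsor under a torus determined by
$L$ and $M$. The class of this torsor is determined by $(\beta,\gamma)$,
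and is trivial if and only if both classes vanish. So $S$ is determined
by $(L,\beta,M,\gamma)$. The same statements hold after any field
extension, with \'etale algebras in place of fields (see \cite{Blunk}).

\begin{lemma}\label{lem:six}
Let $S$, $S'$ be del Pezzo surfaces of degree $6$ and Picard number $1$
over a field $F$ of characteristic $0$.

\smallskip\noindent
{\rm (i)} Suppose that $S$ and $S'$ are birational. If $\beta \neq 0$,
then $(L,\beta) \cong (L',\beta')$. If $\gamma \neq 0$, then
$(M,\gamma) \cong (M',\gamma')$.

\smallskip\noindent
{\rm (ii)} Suppose that $(L,\beta) \cong (L',\beta')$ and
$\gamma = \gamma' = 0$, or that $(M,\gamma) \cong (M',\gamma')$ and
$\beta = \beta' = 0$. Then $S$ and $S'$ are birational.
\end{lemma}

\begin{proof}
(i) Let $E/F$ be a finite extension. The invariant classes over $E$ are
generated by $K_S$ together with those $h_i$ and $f_j$ which are
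invariant. So the $3$-part of $\Am(S_E)$ is generated by the
$\delta(h_i)$ with $h_i$ invariant. Likewise, the $2$-part is generated
by the $\delta(f_j)$ with $f_j$ invariant.

If $\beta \neq 0$, then $\Am(S'_L) = \Am(S_L)$ has nontrivial $3$-part,
and hence $L' \cong L$. The nonzero elements of this $3$-part are
$\beta$ and its conjugate $\delta(h_2) = - \beta$. This gives the first
assertion. If $\gamma \neq 0$, then similarly $M' \cong M$. The nonzero
elements of the $2$-part of $\Am(S_M)$ are $\gamma$ if $M/F$ is not
Galois, and the conjugates of $\gamma$ otherwise (their sum is zero).
This gives the second assertion.

(ii) The surface $S'$ contains a line over $L' \otimes M'$. So $\beta'$
and $\gamma'$ vanish over that field.

In the first case, it follows that $S_{M'}$ contains a torus as an open
subset. The $F$-points of its Weil restriction are dense. Hence $S$ has
a closed point with residue field $M'$ whose blow-up $\tilde{S}$ is a
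cubic surface. Denote by $e_1, e_2, e_3$ the exceptional curves. The
classes $-K_S - f_j - e_1 - e_2 - e_3$, for $j = 1,2,3$, are those of
three disjoint lines, permuted like the $f_j$. Contracting them gives a
del Pezzo surface $S''$ of degree $6$. As Galois modules,
\[ \Pic(\bar{S}'')_{\bQ} \oplus \bQ[M] \cong
\Pic(\bar{S})_{\bQ} \oplus \bQ[M'], \]
where $\bQ[M]$ denotes the permutation module of $M$. Therefore $S''$
has Picard number $1$, and its fields are $L$ and $M'$. By (i), its data
are isomorphic to $(L,\beta,M',0)$. Thus $S'' \cong S'$.

In the second case, blow up a general point of $S$ with residue field
$L'$, and contract the two disjoint lines of classes $h_i - e_1 - e_2$.
The same argument shows that the resulting surface has data
$(L',0,M,\gamma)$, and hence is isomorphic to $S'$.
\end{proof}

\begin{proposition}\label{prop:six}
If $S$ is a del Pezzo surface of degree $6$ and Picard number $1$, then
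$f$ is birationally isotrivial.
\end{proposition}

\begin{proof}
If $\beta = \gamma = 0$, then $S$ is birational to a torus of dimension
$2$, and hence is rational. So we exclude this case. By Lemmas
\ref{lem:nonzero} and \ref{lem:six} (i) together with (\ref{eqn:iso}),
we have $\beta_b \neq 0$ for all $b$ if $\beta \neq 0$. The same holds
for $\gamma$.

Consider the list of fields consisting of $L$ if $\beta \neq 0$, and of
$M$ if $\gamma \neq 0$. Let $\cD(S)$ consist of the valuations which
ramify in some field $E$ of the list, or above which some element of
$\Am(S_E)$ is ramified. This is a birational invariant by Lemma
\ref{lem:six} (i). By $(*)$ and Lemma \ref{lem:rigid}, $S$ and $S^c$
have the same pair $(L,\beta)$ if $\beta \neq 0$, and the same pair
$(M,\gamma)$ if $\gamma \neq 0$. A class which vanishes for $S$ also
vanishes for $S^c$. So $S \cong S^c$ if both classes are nonzero.
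Otherwise, Lemma \ref{lem:six} (ii) applies.
\end{proof}

\subsection{Surfaces of degree at most four}

Assume now that $K_S^2 \leq 4$. A birational map between two-dimensional
Mori fiber spaces over $F$ is a composition of isomorphisms and Sarkisov
links. By Iskovskikh's classification \cite[Thms.~2.5, 2.6]{Isk96}, the
links starting from a surface with $K^2 \leq 4$ are the following.

\smallskip\noindent
(a) A Bertini or Geiser involution of a del Pezzo surface of Picard
number $1$. The target is isomorphic to the source.

\smallskip\noindent
(b) The blow-up of a rational point on a quartic del Pezzo surface,
which gives a conic bundle with five singular geometric fibers; or the
inverse map.

\smallskip\noindent
(c) An elementary transformation of a conic bundle along a smooth fiber.

\smallskip\noindent
(d) The exchange of two conic bundle structures on a del Pezzo surface
of degree $1$, $2$ or $4$. In degrees $1$ and $2$, it is induced by an
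$F$-automorphism of the surface.

\smallskip
We recall some geometry of a quartic del Pezzo surface over an
algebraically closed field (see \cite[Sec.~8.6]{Dolgachev}). It is the
base locus of a pencil of diagonal quadrics in $\bP^4$, with five
singular members $s_0, \ldots, s_4$. It is also the blow-up of five
points on a smooth plane conic, and these points are projectively
equivalent to the $s_i$. So are the five critical values of the conic
bundle in (b). The two rulings of $s_0$ give two conic bundles, whose
classes add up to $-K$. Every pair in (d) arises in this way, up to
numbering. The four critical values of either bundle are projectively
equivalent to $s_1, \ldots, s_4$. For $i \neq 0$, the reflection
attached to the vertex of $s_i$ preserves the surface and exchanges the
two bundles.

Let $\tilde{F}/F$ be the splitting field of the Galois module
$\Pic(\bar{S})$. It is preserved by all the above links. For (c), note
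that it is the field of definition of the components of the singular
fibers.

Next, we attach to $S$ an affine variety $\cM$ with an action of a
finite group $W$. If $S$ is a del Pezzo surface of Picard number $1$,
then $\cM$ is the fine moduli space of marked del Pezzo surfaces of that
degree, and $W$ is the Weyl group. In degree $4$, we have
$\cM = M_{0,5}$ and $W$ acts on it through the symmetric group. If $S$
is a conic bundle over $C$, with discriminant $\Sigma \subset C$ of
degree $d = 8 - K_S^2$, then $\cM := M_{0,d}$ and $W$ is the symmetric
group on $d$ letters.

In both cases we get a point $x \in \cM(\tilde{F})$, equivariant for a
homomorphism $\Gal(\tilde{F}/F) \to W$. Marked objects have no nontrivial
automorphisms. So $x$ and this homomorphism determine $S$ in the first
case, and $(C,\Sigma)$ in the second case. Let $g(S) \in (\cM/W)(F)$ be
the image of $x$, viewed as a tuple via a closed embedding of $\cM/W$ in
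an affine space over $\bQ$. By the geometric facts just recalled,
$g(S)$ is preserved by all links. Denote by $\cD_1(S)$ the set of
valuations which ramify in $\tilde{F}$, or at which $g(S)$ has a pole.

\begin{lemma}\label{lem:marked}
Assume that $(*)$ holds for $g(S)$ and a set $\cD(S) \supset \cD_1(S)$.
Then $\tilde{F}$ comes from a Galois \'etale cover
$\tilde{U}_0 \to U_0$, and $x$ comes from an equivariant morphism
$\tilde{U}_0 \to \cM$.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{lem:rigid}. The entries of $g(S)$ lie
in $\cO(U_0)$, and $\cM \to \cM/W$ is finite. So the coordinates of $x$
are integral over $\cO(U_0)$. Since $k(\tilde{U}_0)$ is algebraically
closed in $\tilde{F}$ and $\tilde{U}_0$ is normal, they lie in
$\cO(\tilde{U}_0)$.
\end{proof}

For conic bundles we must also control the class
$\alpha \in \Br(F(C))$ of the generic conic. Let $w \notin \cD_1(S)$.
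Then $x$ is integral above $w$. By \'etale descent, $C$ has a canonical
smooth proper model over the valuation ring $\cO_w$, in which the
closure of $\Sigma$ is \'etale. Let $\cD_2(S)$ be the set of those $w$
for which $\alpha$ is ramified along the special fiber of this model.

\begin{lemma}\label{lem:vertical}
For conic bundles of Picard number $2$ with $d = 4$ or $d \geq 6$, the
set $\cD_2(S)$ is a birational invariant.
\end{lemma}

\begin{proof}
Only the links (c) and (d) occur. They preserve the isomorphism class of
$(C,\Sigma,\alpha)$, except possibly for (d) in degree $4$. So let $S$
be a quartic del Pezzo surface with the two conic bundles attached to
$s_0$, and let $w \notin \cD_1(S)$. We may work over the completion
$F_w$. The pencil of quadrics has a canonical smooth model over its
valuation ring, in which $s_1, \ldots, s_4$ have distinct reductions.

Suppose that the reduction of $s_0$ differs from all of these. Then the
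moduli point of the marked del Pezzo surface in $M_{0,5}$ is integral.
As $\tilde{F}$ is unramified, $S$ extends to a smooth family of del
Pezzo surfaces. Both conic bundles extend to this family, with \'etale
discriminants. Hence both Brauer classes are unramified along the
special fiber.

Otherwise, $s_0$ has the same reduction as $s_i$ for a unique
$i \neq 0$. By uniqueness, $s_i$ is defined over $F_w$, and so is the
associated reflection. Thus the two conic bundles are isomorphic over
$F_w$. So one class is ramified if and only if the other is.
\end{proof}

\noindent
{\sc End of the proof of Theorem \ref{thm:generic}.}
It remains to treat $K_S^2 \leq 4$. If $S$ is a del Pezzo surface of
Picard number $1$, take $\cD(S) := \cD_1(S)$. By Lemma \ref{lem:marked},
$S$ is defined over $k(U_0)$.

If $S$ is a conic bundle, then $d \neq 5$ by minimality. Take
$\cD(S) := \cD_1(S) \cup \cD_2(S)$, which is a birational invariant by
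Lemma \ref{lem:vertical}. By Lemma \ref{lem:marked}, $(C,\Sigma)$ comes
from a smooth family of conics $\cC_0 \to U_0$ with a finite \'etale
divisor $\Sigma_0$. The class $\alpha$ is unramified at all prime
divisors of $(\cC_0 \setminus \Sigma_0)_{\Omega}$. For those dominating
$U$, this holds by the definition of $\Sigma$; for the others, it holds
by $(*)$. By Lemma \ref{lem:rigid}, $\alpha$ comes from
$\Br(k(\cC_0))$. Therefore $S$ and $S^c$ have isomorphic generic conics
over $F(C)$, and hence are birational. \qed

\section{Triviality at a given point}
\label{sec:local}

We use Abhyankar's lemma \cite[VI.1.2]{Kollar}: if a divisorial
valuation has a center of codimension at least $2$ on a smooth variety,
then its residue field is ruled.

This gives (ii)$\Rightarrow$(i) in Theorem \ref{thm:local}. Indeed,
choose a finite cover $B' \to B$ by a smooth curve and a birational map
$X \times_B B' \dashrightarrow V \times B'$ over $B'$. Each closed fiber
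of $X \times_B B' \to B'$ is integral, so its local ring is a discrete
valuation ring with residue field $k(V)$. If $V$ is not ruled, then the
center of this valuation on $V \times B'$ is a divisor, necessarily the
corresponding fiber.

For the converse, we assume that $V = Y \times \bP^1$, where $Y$ is
smooth, projective of dimension $d$, and not rationally connected. The
base $Y^{\flat}$ of the MRC fibration of $Y$ has positive dimension. We
choose it smooth and projective.

\subsection{Construction of the family}

Take $d$ general members of a very ample linear system on $Y$. They
define a map $Y \dashrightarrow \bP^{d-1}$, whose generic fiber has a
smooth projective geometrically integral model $\Gamma$ over
$\kappa := k(\bP^{d-1})$. A common point $y$ of the $d$ divisors gives a
point $P \in \Gamma(\kappa)$, whose valuation on $\kappa(\Gamma) = k(Y)$
is centered at $y$. We may assume that $Y \dashrightarrow Y^{\flat}$ is
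defined at $y$. Let $a$ be an integer larger than twice the genus of
$\Gamma$, and $z$ an indeterminate.

\begin{lemma}\label{lem:poly}
There exist $p > a$ and an irreducible polynomial
\[ G(T) = 1 + \sum_{j = a+1}^p c_j T^j \in \kappa(z)[T] \]
of degree $p$, such that $E := \kappa(z)[T]/(G)$ is $k$-isomorphic to
$k(Y)$.
\end{lemma}

\begin{proof}
Choose a prime $p > \sum_{j=1}^a j^d$. A function on $\Gamma$ with polar
divisor $pP$ makes $k(Y)$ an extension of degree $p$ of $\kappa(z)$. The
latter field has transcendence degree $d$ over $k$. By the
Tsen--Lang--Nagata theorem, forms of degrees $1, \ldots, a$ in $p$
variables over it have a nontrivial common zero. So there exists
$s \in k(Y)^*$ such that $\Tr(s^j) = 0$ for $1 \leq j \leq a$.

Since $\Tr(s) = 0$, we have $s \notin \kappa(z)$. As $p$ is prime, $s$
generates the extension. By Newton's identities, its minimal polynomial
has the form $s^p + \sum_{j > a} c_j s^{p-j}$. We take $T = 1/s$.
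\end{proof}

Let $w$ be a uniformizer of $\Gamma$ at $P$. By Riemann--Roch, for each
$j > a$ there is a function $\phi_j \in \kappa(\Gamma)$ with polar
divisor $jP$ and expansion $\phi_j = w^{-j} \psi_j(w)$, where
$\psi_j \in 1 + w \kappa[[w]]$. Let
\[ \cK := \kappa(\Gamma)(z,t) = k(V \times \bA^1), \]
where $z$ and $t$ are independent variables over $\kappa(\Gamma)$, and
put
\[ u := \frac{1}{t} \Big( 1 + \sum_{j=a+1}^p c_j \, t^j \phi_j \Big)
\in \cK. \]
As a function on the curve $\Gamma_{\kappa(z,t)}$, the element $u$ has
polar divisor $pP$. Hence $[\cK : \kappa(z,u,t)] = p$.

\begin{lemma}\label{lem:val}
The $t$-adic valuation of $\kappa(z,u)(t)$ has a unique extension $v$ to
$\cK$. This extension is unramified, its residue field is $E(u)$, and
its restriction to $\kappa(\Gamma)$ is the valuation of $P$.
\end{lemma}

\begin{proof}
Let $u'$ be an indeterminate over $E$. The class of $T$ in $E$ is a
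nonzero simple root of $G$. By Hensel's lemma, it lifts to a unit
$\tau \in E(u')[[t]]$ such that
\[ 1 + \sum_{j=a+1}^p c_j \, \tau^j \, \psi_j(t/\tau) = t u'. \]
Substituting $w = t/\tau$ in Laurent expansions at $P$, we obtain a
homomorphism
\[ \kappa(\Gamma) \otimes_{\kappa} \kappa(z,t) \longrightarrow
E(u')((t)) \]
which sends $u$ to $u'$. Its source is a localization of the coordinate
ring of an integral affine curve over $\kappa(z,t)$, and $u'$ is
transcendental over that field. So the homomorphism is injective, and
extends to $\cK$.

Let $v$ be the induced valuation. It extends the $t$-adic valuation and
has $t$ as a uniformizer. It restricts to the valuation of $P$, since
$v(w) = 1$. The residues of $u$ and $t/w$ are $u'$ and $T$. So the
residue field is $E(u')$, which has degree $p$ over $\kappa(z,u')$. By
the fundamental inequality, there is no other extension.
\end{proof}

Identify $\kappa(z,u)$ with $k(\bP^{d+1})$. Let $X$ be the normalization
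of $\bP^{d+1} \times \bA^1$ in $\cK$, and $f : X \to \bA^1$ the flat
projective morphism given by $t$. By Lemma \ref{lem:val}, the fiber at
$0$ is irreducible and generically reduced, with function field
$E(u) \cong k(V)$. It has no embedded components, because it is a
Cartier divisor in a normal variety. Hence it is integral.

Moreover, $X$ is birational to $V \times \bA^1$ over $\bA^1$. So after
removing finitely many nonzero points from $\bA^1$, we obtain a
birationally isotrivial family $f : X \to B$ of type $V$.

\subsection{The obstruction}

The following result completes the proof of Theorem \ref{thm:local}.

\begin{proposition}\label{prop:obs}
The above family is not birationally trivial at $0$.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is a trivialization over $(B',b') \to (B,0)$. Let
$\cK'$ be the function field of $X \times_B B'$, and $v'$ the valuation
of its fiber over $b'$. Then $v'$ extends $v$, up to scaling. We have
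two identifications of $\cK'$ with $k(V \times B')$ over $k(B')$: one
from the definition of $\cK$, and one from $\Phi$. Birational maps
preserve the MRC fibration. So both identifications send the same
subfield $\cF \subset \cK'$ onto $k(Y^{\flat} \times B')$.

Using $\Phi$, we see that the restriction of $v'$ to $\cF$ is
divisorial, with residue field $k(Y^{\flat})$. This field is not ruled.
Now use the first identification. Since $v$ restricts on $k(Y)$ to a
valuation centered at $y$, the center of $v'|_{\cF}$ on
$Y^{\flat} \times B'$ is a closed point. As
$\dim(Y^{\flat} \times B') \geq 2$, this contradicts Abhyankar's lemma.
\end{proof}

\begin{example}
For elliptic ruled surfaces there is a simpler explicit family. Fix
$\lambda \in k \setminus \{ 0,1 \}$, and put
\[ h := x_1 x_2 + t x_0^2, \qquad r := (x_1 - x_2)(x_1 - \lambda x_2). \]
Consider the double planes
\[ X_t : \quad y^2 = h \, r \, (h - t r)(h - \lambda t r) \]
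in $\bP(1,1,1,4)$. Let $C$ be the double cover of $\bP^1$ branched at
$0, 1, \lambda, \infty$. For general $t$, the function $h/(tr)$ defines
a pencil of conics, and $X_t$ is birational to the pull-back of this
pencil to $C$. Hence $X_t$ is birational to $C \times \bP^1$. The fiber
$X_0$ is integral, and birational to the cone
\[ y^2 = x_1 x_2 (x_1 - x_2)(x_1 - \lambda x_2), \]
which is again birational to $C \times \bP^1$. But $h/(tr)$ has a pole
along $X_0$, so the map to $C$ contracts this fiber. The proof of
Proposition \ref{prop:obs} shows that the family is not birationally
trivial at $0$.
\end{example}

\end{document}
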